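# Recursive First Chamber Sets and the Σ-Invariants of S-Arithmetic Borel Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the homotopical Σ-invariants of $\mathcal B(\mathcal O_S)$, where $\mathcal B$ is a Borel subgroup of a Chevalley group of any type and $\mathcal O_S$ is a ring of $S$-integers in a global field. For $\mathbb Z[1/N]$ this proves a conjecture of Witzel, which Schesler established for classical types and large primes. In positive characteristic it completes a computation begun by Bux. In terms analogous to the recursive first atom sets of Lacina and Stadnyk, we introduce recursive first chamber sets (RFCS). We use them to decide, for every convex subset of an apartment, how highly connected its preimage under a retraction from infinity essentially is. No condition on the residue fields is needed.

## 1. Introduction

$$\begin{array}{c}
\text{some apartment at infinity consists of chambers opposite }\sigma\ \ (4.8)\\
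\Downarrow\ (4.9)\\
\text{the building admits a bounded RFCS}\\
\Downarrow\ (4.6,\ 5.4,\ 5.5)\\
C\text{ is }k\text{-tame}\iff\rho^{-1}(C)\text{ is essentially }(k-1)\text{-connected}\\
\Downarrow\ (6.2)\\
\text{formula for }\Sigma^k(\mathcal B(\mathcal O_S))
\end{array}$$

*Figure 1. The implications proved in this paper and where to find them.*

The Σ-invariants of Bieri, Neumann, Strebel and Renz [6, 7] are sets of real characters $\Sigma^1(\Gamma)\supseteq\Sigma^2(\Gamma)\supseteq\cdots$ of a group $\Gamma$. They determine the finiteness properties of every subgroup containing $[\Gamma,\Gamma]$, and they are completely known for few groups. Borel subgroups of $S$-arithmetic groups are a natural test case, since their subgroups include the solvable groups of Abels and Brown [1] that separate the properties $F_k$.

Let $\Gamma=\mathcal B(\mathcal O_S)$. Each simple root $\alpha$ and non-archimedean place $v\in S$ give a character $\chi_{\alpha,v}=v\circ\alpha$ of $\Gamma$. For $\mathcal O_S=\mathbb Z[1/N]$, Witzel conjectured that
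$$\chi\notin\Sigma^k(\Gamma)\iff\chi\text{ is a nonnegative combination of at most }k\text{ of the }\chi_{\alpha,v}.\tag{1}$$
Schesler [17], who records the conjecture, proved it for classical types when all primes dividing $N$ are large. For $\mathrm{SL}_n$ his condition is $p\ge 2^{n-2}$, and he proves the implication from right to left for every $N$. Over function fields, Bux [11] determined the finiteness length of $\Gamma$ and computed the Σ-invariants in part.

The restriction on the primes has a definite source. Schesler applies Morse theory to a product of Bruhat–Tits buildings, and needs the chambers opposite a given chamber in each link to form a spherical complex. Abramenko [3] proved this for classical types over large fields. Over small fields it can fail (Theorem 3.2), so a better form of Abramenko's theorem would not settle the conjecture.

In Theorem 6.2 we prove (1) for every type, every global field and every $S$, in all degrees $k$ for which $\Gamma$ is of type $F_k$. We deduce it from Theorem 5.6, which concerns the preimages of arbitrary convex sets under a retraction from infinity. The case of half-spaces answers [17, Question 1] without any thickness assumption. For the buildings considered here, it extends the essential connectivity of horoball complements found by Bux and Wortman [13].

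Our approach has a parallel in poset topology. Lacina and Stadnyk [14] replace the atom orderings of lexicographic shellability by the choice of a single first atom in each rooted interval. These choices need not be restrictions of one ordering, and they are controlled through the pseudo descents that they create. We adapt their terminology and the form of their definition to chambers at infinity. A point of the building plays the role of the root, and we name a first chamber in each residue that the point sees. The pseudo descents give the connectivity we need (Theorem 4.6). Letting the choice vary with the root keeps every filling at bounded distance (Lemma 5.4).

Several other ideas are borrowed. Young [18] and Leuzinger and Young [15] fill spheres in horospheres by passing to chambers at infinity. Our shadows, and the dilation of one apartment in general position, follow their work. Apartments inside opposition complexes also appear in [17]. For a fixed root our first chambers are projections, as in Björner's shelling of a building [8]. The complexes of Definition 4.5 are the coset complexes of Abels and Holz [2].

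Section 2 collects background on Σ-invariants and buildings. Section 3 gives two examples that rule out simpler choices of first chambers. Section 4 defines RFCSs and constructs them. Section 5 proves the theorem on convex sets, and Section 6 applies it to Borel groups. Section 7 lists some open questions.

## 2. Background

Throughout, $k\geq1$. A **character** of $\Gamma$ is a nonzero homomorphism $\chi:\Gamma\to\mathbb R$. A **height function** for $\chi$ on a left $\Gamma$-space is a continuous function $h$ with $h(\gamma x)=\chi(\gamma)+h(x)$. We write $\Gamma_\chi=\{\gamma:\chi(\gamma)\ge0\}$.

**Definition 2.1** ([7, 16]). A family of spaces $(Z_r)$, directed by inclusion, is **essentially $(k-1)$-connected** if for every $r$ there is an $r'$ such that each map $\mathbb S^i\to Z_r$ with $0\le i<k$ is null-homotopic in $Z_{r'}$.

Let $\Gamma$ be of type $F_k$. Choose a contractible free $\Gamma$-complex with cocompact $k$-skeleton and a height function $h$ for $\chi$ on it. Then $\chi\in\Sigma^k(\Gamma)$ if the sets $\{h\ge -r\}$ are essentially $(k-1)$-connected.

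We use three known results about these invariants.

**Theorem 2.2.** *Let $\Gamma$ be of type $F_k$ and let $\chi$ be a character.*

(a) *([5, Theorem 12.1]; see [17, Section 2].) Suppose $\Gamma$ acts cellularly and cocompactly on a contractible complex, with cell stabilizers of type $F_\infty$ and a height function $h$ for $\chi$. Then $\chi\in\Sigma^k(\Gamma)$ if and only if the sets $\{h\ge-r\}$ are essentially $(k-1)$-connected.*

(b) *(See [12], which uses an equivalent filtration.) For finite $F\subseteq\Gamma$ containing $1$, let $V_F$ be the complex on $\Gamma_\chi$ whose simplices are the sets in which $\gamma^{-1}\gamma'\in F$ for all $\gamma,\gamma'$. Then $\chi\in\Sigma^k(\Gamma)$ if and only if $(V_F)$ is essentially $(k-1)$-connected.*

(c) *([16, Satz C].) A subgroup containing $[\Gamma,\Gamma]$ is of type $F_k$ if and only if every character vanishing on it lies in $\Sigma^k(\Gamma)$.*

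**Remark 2.3.** Sign conventions for $\Sigma^k$ vary. With ours, the character $\left(\begin{smallmatrix}p^n&*\\0&1\end{smallmatrix}\right)\mapsto n$ of the Baumslag–Solitar group lies outside $\Sigma^1$.

Fix finitely many non-archimedean local fields $K_v$, with normalized valuations also written $v$. For each of them fix a Chevalley group scheme with a maximal split torus and a pair of opposite Borel subgroups. Taking $K_v$-points and multiplying over $v$ gives groups $G$, $T$, $B=TU$ and $B^-=TU^-$. Let $D$ be the disjoint union of the sets of simple roots.

Put $A=\mathbb R^D$, ordered coordinatewise. A real number $s$ also denotes the vector $(s,\dots,s)$, and $a_J$ is the projection of $a\in A$ to $\mathbb R^J$. Each positive root $\beta$ is a nonnegative integer combination of simple roots, and so is a linear form on $A$. Define $\nu:T\to A$ by $\nu(t)_\alpha=v(\alpha(t))$. Its image is a lattice.

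Write $\xi_\beta(z)$ for the root elements. For $a\in A$, let $U(a)$ be generated by the $\xi_\beta(z)$ with $\beta>0$ and $v(z)\ge\beta(a)$. For $J\subseteq D$, let $U_J$ be generated by the root groups of the positive roots supported in $J$. We assume familiarity with buildings and use the following facts from [4, 10].

**(B1)** Each $U(a)$ is compact and open in $U$. We have $U(a)\supseteq U(b)$ if $a\le b$, and $tU(a)t^{-1}=U(a+\nu(t))$. The groups $U(s)$, $s\in\mathbb R$, exhaust $U$ and form a neighborhood basis of $1$.

**(B2)** We have $U_J\cap U_{J'}=U_{J\cap J'}$. There is a retraction $u\mapsto u_J$ of $U$ onto $U_J$ that kills the other root groups. It maps $U(a)$ onto $U(a)\cap U_J$, and this group depends only on $a_J$.

**(B3)** The product $X$ of the Bruhat–Tits buildings is a locally finite CAT(0) polysimplicial complex of dimension $|D|$. The group $G$ acts on it properly, cellularly and isometrically. It contains $A$ as an apartment, on which $T$ acts by the translations $\nu(t)$. We have $X=UA$, and $ua=u'a'$ if and only if $a=a'$ and $u^{-1}u'\in U(a)$. The **retraction** $\rho(ua)=a$ is $1$-Lipschitz.

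**(B4)** The chambers of the spherical building at infinity form the space $G/B^-$. The finite set $\mathcal A=\{wB^-\}$, with $w$ in the Weyl group, is the apartment bounding $A$. It contains the chamber $\sigma$ fixed by $B$. The map $u\mapsto uB^-$ is a homeomorphism from $U$ onto the open set of chambers opposite $\sigma$, and **we identify $U$ with this set**. The residue of type $J$ through $u$ meets $U$ in $uU_J$. The sector $u\mathbb R^D_{\ge0}$ points to $u$, and sectors pointing to the same chamber are at finite Hausdorff distance.

**(B5)** A residue $R$ of the spherical building has a unique chamber $\operatorname{proj}_Rd$ nearest to a given chamber $d$. It lies in every apartment that contains $d$ and meets $R$. A chamber is the projection of $d$ to its $J$-residue if and only if it is the projection of $d$ to its $j$-panel for every $j\in J$.

From poset topology we use Quillen's fiber lemma, the nerve theorem and the following lemma, all found in [9, Section 10]. A **carrier** assigns subspaces $P(\tau)$ of some space to the simplices $\tau$ of a complex, with $P(\tau')\subseteq P(\tau)$ when $\tau'\subseteq\tau$. A map is **carried** by $P$ if it sends each $\tau$ into $P(\tau)$.

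**Lemma 2.4.** *If every $P(\tau)$ is $(\dim\tau-1)$-connected, then a carried map exists. If every $P(\tau)$ is $(\dim\tau)$-connected, then any two carried maps are homotopic.*

## 3. Sets of Chambers That Are Not Convex or Not Connected

Each point of $X$ sees a compact open set of chambers at infinity.

**Definition 3.1.** The **shadow** of $x=ua$ is
$$\operatorname{sh}(x)=\{u'\in U:x\in u'A\}=uU(a).$$
For $s\ge0$ we put $x-s=u(a-s)$. This is well defined by (B1), and $\operatorname{sh}(x)\subseteq\operatorname{sh}(x-s)$.

One might try to contract all of $U$ toward one chamber, or to contract each shadow inside itself. Neither is possible in general.

**Theorem 3.2.**

(a) *For $G=\mathrm{SL}_3(K_v)$, there is no chamber $d$ such that $\operatorname{proj}_Rd\in U$ for every residue $R$ meeting $U$.*

(b) *For $G=\mathrm{Sp}_4(\mathbb Q_2)$, the shadow $U(0)$ is not connected by galleries lying in $U(0)$.*

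*Proof.* (a) Chambers are flags in the projective plane. If $\sigma=(p_0,\ell_0)$, then $U$ consists of the flags $(p,\ell)$ with $p\notin\ell_0$ and $p_0\notin\ell$. Taking $R$ to be the whole building shows that $d=(p,\ell)$ would lie in $U$. Let $q=\ell\cap\ell_0$, and let $\ell'$ be a third line through $q$. The panel of flags with line $\ell'$ meets $U$. The projection of $d$ to this panel is $(q,\ell')$, which is not in $U$.

(b) A gallery in $U(0)$ starting at $1$ stays in the subgroup generated by the two groups $\xi_\alpha(\mathbb Z_2)$ with $\alpha$ simple. Reduction modulo $2$ maps $U(0)$ onto a Sylow $2$-subgroup of $\mathrm{Sp}_4(\mathbb F_2)\cong S_6$, and maps this subgroup to one generated by two elements. The Sylow subgroup is the product of $\mathbb Z/2$ and a dihedral group of order $8$, so it needs three generators. ∎

We will therefore let the first chambers depend on the point $x$, and let them leave $\operatorname{sh}(x)$ by a bounded amount.

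## 4. Recursive First Chamber Sets

In this section a **residue** is a coset $uU_J$. We write $U_j$ for $U_{\{j\}}$.

**Definition 4.1.** A **recursive first chamber set** (**RFCS**) on a nonempty set $Y\subseteq U$ assigns to each residue $R$ meeting $Y$ a **first chamber** $\Omega(R)\in R\cap Y$, subject to the following conditions.

(i) For $e\in Y$ and $J\subseteq D$, we have $e=\Omega(eU_J)$ if and only if $e=\Omega(eU_j)$ for every $j\in J$.

(ii) There is no infinite sequence $e_0,e_1,\dots$ in $Y$ such that, for each $i$, we have $e_{i+1}=\Omega(e_iU_j)\ne e_i$ for some $j$.

**Remark 4.2.** For $\mathrm{SL}_n$, the chambers in $U$ are the maximal chains in the poset of subspaces transversal to a flag. Condition (i) is then the counterpart of condition (i) in [14, Definition 5.1]. Our condition (ii) asks every descending sequence to stop, whereas the one in [14] concerns a particular sequence. We prove all that we need directly from Definition 4.1.

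As in [14], the first chambers determine descents, and the descents determine a partial order.

**Definition 4.3.** A type $j\in D$ is a **pseudo descent** of $e\in Y$ if $\Omega(eU_j)\ne e$. In that case we write $\Omega(eU_j)\to e$. Let $\operatorname{Des}(e)$ be the set of pseudo descents of $e$, and let $\preceq$ be the reflexive and transitive closure of $\to$.

**Proposition 4.4.** *The relation $\preceq$ is a partial order in which each chamber has finitely many predecessors. Moreover, $\Omega(R)\preceq e$ for every residue $R$ and every $e\in R\cap Y$.*

*Proof.* A cycle would violate (ii). At most $|D|$ arrows end at each chamber, so (ii) and König's lemma show that a chamber has finitely many predecessors.

Let $R=eU_J$. Starting from $e$, follow arrows backward along pseudo descents in $J$ for as long as possible. We remain in $R$, and by (ii) we stop at a chamber with no pseudo descent in $J$. By (i), that chamber is $\Omega(R)$. ∎

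The next complex records how chambers are joined by residues of small rank.

**Definition 4.5.** For $Y\subseteq U$, let $L_k(Y)$ be the simplicial complex whose simplices are the finite subsets of $Y$ contained in a residue $uU_J$ with $|J|\le k$.

**Theorem 4.6.** *If $Y$ admits an RFCS, then $L_k(Y)$ is $(k-1)$-connected.*

*Proof.* By Proposition 4.4, every finite subset of $Y$ lies in a finite order ideal of $\preceq$. It therefore suffices to treat such an ideal. Let $e_1,\dots,e_m$ be a linear extension of it, so that $e_1=\Omega(U)$. We add these vertices one at a time.

Let $e=e_i$ with $i>1$. Since $e\ne\Omega(U)$, condition (i) gives $\operatorname{Des}(e)\neq\emptyset$. The link $\Lambda$ of $e$ in $L_k(\{e_1,\dots,e_i\})$ is the union of the full simplices on the sets
$$E_J=\{e_1,\dots,e_{i-1}\}\cap eU_J,\qquad|J|\le k.$$
If $J$ contains a pseudo descent $j$ of $e$, then $E_J$ contains $\Omega(eU_j)$. Otherwise $e=\Omega(eU_J)$ by (i), and $E_J$ is empty by Proposition 4.4. So the $J$ with $E_J\neq\emptyset$ form the poset
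$$\mathcal J=\{J\subseteq D:|J|\le k,\ J\cap\operatorname{Des}(e)\ne\emptyset\}.$$

Send a face of $\Lambda$ to the least $J$ such that it lies in $eU_J$. This $J$ exists by (B2), and we obtain an order-preserving map to $\mathcal J$. The preimage of $\mathcal J_{\le J}$ is the face poset of the simplex on $E_J$. By Quillen's fiber lemma, $\Lambda\simeq\mathcal J$.

The map $J\mapsto J\cap\operatorname{Des}(e)$ is order-preserving and decreasing. It therefore deformation retracts $\mathcal J$ onto the face poset of the $(k-1)$-skeleton of the simplex on $\operatorname{Des}(e)$. Hence $\Lambda$ is $(k-2)$-connected. Attaching a cone over such a subcomplex preserves $(k-1)$-connectedness, and the result follows by induction on $i$. ∎

We now introduce the roots. The first chambers for different roots are not required to agree.

**Definition 4.7.** The building $X$ admits a **bounded RFCS** with constant $c\geq 0$ if for every $x\in X$ there is a set $Y_x$ that admits an RFCS and satisfies
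$$\operatorname{sh}(x)\subseteq Y_x\subseteq\operatorname{sh}(x-c).$$
We call $x$ the **root** of this RFCS.

The construction starts from one apartment in general position. It exists because the fields $K_v$ are infinite, however small their residue fields may be.

**Proposition 4.8.** *There is $g\in U^-$ with $g\mathcal A\subseteq U$.*

*Proof.* We may treat one field $K_v$ at a time, working with algebraic groups. For $w$ in the Weyl group, the elements $g\in U^-$ with $gwB^-\subseteq UB^-$ form a Zariski open set. The closure of the Bruhat cell $U^-wB^-$ contains $B^-$, so this cell meets the open set $UB^-$. Each of our finitely many open sets is thus nonempty. As $U^-$ is an affine space over an infinite field, their intersection has a rational point. ∎

**Theorem 4.9.** *The building $X$ admits a bounded RFCS.*

*Proof.* We first note that a set $Y\subseteq U$ admits an RFCS if it is a union of apartments containing a common chamber $d$. Let $\Omega(R)$ be the projection of $d$ to the residue of the spherical building whose trace on $U$ is $R$. By (B5), this chamber lies in $R\cap Y$ and condition (i) holds. Condition (ii) holds because following an arrow backward decreases the gallery distance to $d$.

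Take $g$ as in Proposition 4.8 and put $Y=gU(s)\mathcal A$. Since $\mathcal A$ is finite and $U$ is open in $G/B^-$, we can choose $s$ so large that $Y\subseteq U$. The set $Y$ is compact, and it is a union of apartments containing $g\sigma$. Since $g$ fixes the chamber $1=B^-$, the set $Y$ also contains a neighborhood of that chamber, namely the $g$-translate of $U(s)$. By (B1), there is $c_1\ge0$ with
$$U(c_1)\subseteq Y\subseteq U(-c_1).$$

Choose $c_2$ so that every cube of side $c_2$ in $A$ meets the lattice $\nu(T)$. Given $x=ua$, pick $t\in T$ with $a-c_1-c_2\le\nu(t)\le a-c_1$. Let $Y_x$ be the image of $Y$ under $ut$. This is again a union of apartments with a common chamber. The element $ut$ sends the chamber $u'\in U$ to $utu't^{-1}$, so
$$uU(a)\subseteq uU(\nu(t)+c_1)\subseteq Y_x\subseteq uU(\nu(t)-c_1)\subseteq uU(a-2c_1-c_2).$$
Thus $c=2c_1+c_2$ works. ∎

## 5. Tameness is Equivalent to Essential Connectivity

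Fix a nonempty convex set $C\subseteq A$. For $r\ge0$ put
$$C_r=C+[-r,r]^D,\qquad Z_r=\rho^{-1}(C_r).$$
Decreasing a coordinate moves a point toward $\sigma$ and makes apartments merge. The following condition says that any $k$ coordinates can be decreased at once without leaving $C$.

**Definition 5.1.** The set $C$ is **$J$-tame** if for every $b\in\mathbb R$ there is $a\in C$ with $a_j\le b$ for all $j\in J$. It is **$k$-tame** if it is $J$-tame whenever $|J|\le k$.

**Proposition 5.2.** *The set $C$ fails to be $J$-tame if and only if some nonzero linear form $\lambda=\sum_{j\in J}\lambda_ja_j$ with all $\lambda_j\ge0$ is bounded below on $C$.*

*Proof.* Such a form clearly prevents $J$-tameness. Conversely, suppose the projection of $C$ to $\mathbb R^J$ misses the orthant $\{a_J\le b\}$. Separate these two convex sets by a nonzero linear form that is bounded below on the first and above on the second. Its coefficients are then nonnegative. ∎

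To pass from sets of chambers back to $X$, we use the sets
$$[P]_r=\bigcup_{u\in P}uC_r\subseteq Z_r\qquad(P\subseteq U).$$

**Proposition 5.3.**

(a) *If $\emptyset\ne P\subseteq\operatorname{sh}(x)$ for some $x\in Z_r$, then $[P]_r$ is contractible.*

(b) *If $C$ is $k$-tame, then there is a map $\varphi:L_k(U)\to Z_0$ that sends $L_k(P)$ into $[P]_0$ for every $P\subseteq U$.*

*Proof.* (a) Each set $uC_r$ with $u\in P$ is convex and contains $x$. The geodesic contraction to $x$ therefore preserves their union.

(b) Let $F\subseteq uU_J$ be a simplex of $L_k(U)$, with $|J|\le k$. Write the elements of $u^{-1}F$ as products of root elements $\xi_\beta(z)$ with $\beta$ supported in $J$. Choose $b\le0$ with $v(z)\ge b$ for all the finitely many $z$ that occur. By tameness there is $a\in C$ with $a_J\le b$. Then $\beta(a)\le b$ for each of these $\beta$, so $F\subseteq uU(a)=\operatorname{sh}(ua)$. By (a), the carrier $F\mapsto[F]_0$ has contractible values. Let $\varphi$ be a map carried by it. ∎

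The next lemma is the central step. We replace each small piece of a sphere using the RFCS of a nearby root. Simplices of higher dimension receive roots closer to $\sigma$, which makes the sets of chambers nested.

**Lemma 5.4.** *Let $c$ be the constant of a bounded RFCS, and suppose $C$ is $k$-tame. Then every map $f:\mathbb S^i\to Z_r$ with $0\le i<k$ is null-homotopic in $Z_{r'}$, where $r'=r+k(c+2)$.*

*Proof.* For $x\in X$, let $O_x$ be the set of points $y$ in the open star of $x$ with $\|\rho(y)-\rho(x)\|_\infty<1$. This is an open neighborhood of $x$. If $y\in O_x$, then $x$ and $y$ lie in one closed cell, and hence in one apartment $uA$. By (B1),
$$\operatorname{sh}(y)\subseteq\operatorname{sh}(x-1)\qquad\text{for }y\in O_x.\tag{2}$$

Triangulate $\mathbb S^i$ so finely that for each simplex $\tau$ there is a point $x_\tau\in f(\mathbb S^i)$ with $f(\tau)\subseteq O_{x_\tau}$. Put
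$$s_\tau=1+(c+2)\dim\tau,\qquad P(\tau)=Y_{x_\tau-s_\tau}.$$

We claim that $P(\tau')\subseteq P(\tau)$ when $\tau'$ is a proper face of $\tau$. Choose $y\in f(\tau')$ and $u\in\operatorname{sh}(y)$. Write $a=\rho(x_\tau)$ and $a'=\rho(x_{\tau'})$, so that $a'\ge a-2$. By (2), the chamber $u$ lies in the shadows of both $x_\tau-1$ and $x_{\tau'}-1$. Since $s_\tau\ge s_{\tau'}+c+2$, we obtain
$$P(\tau')\subseteq uU(a'-s_{\tau'}-c)\subseteq uU(a-s_\tau)\subseteq P(\tau).$$
This proves the claim.

By Theorem 4.6, each $L_k(P(\tau))$ is $(k-1)$-connected. Lemma 2.4 gives a map $g:\mathbb S^i\to L_k(U)$ with $g(\tau)\subseteq L_k(P(\tau))$ for all $\tau$. The image of $g$ lies in a finite subcomplex. By (B1), the vertices of this subcomplex lie in one shadow, and hence in one set $Y_x$. So $g$ is null-homotopic by Theorem 4.6. With $\varphi$ as in Proposition 5.3(b), it follows that $\varphi\circ g$ is null-homotopic in $Z_0$.

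It remains to compare $f$ with $\varphi\circ g$, for which we use the carrier $\tau\mapsto[P(\tau)]_{r'}$. It carries $\varphi\circ g$ by the choice of $\varphi$. It also carries $f$. Indeed, if $y=ub\in f(\tau)$, then $b\in C_r$, and $u\in\operatorname{sh}(y)\subseteq P(\tau)$ by (2).

Finally, $P(\tau)\subseteq\operatorname{sh}(x_\tau-s_\tau-c)$. The point $x_\tau-s_\tau-c$ lies in $Z_{r'}$ because $s_\tau+c<k(c+2)$. By Proposition 5.3(a), the carrier has contractible values. Lemma 2.4 now shows that $f$ and $\varphi\circ g$ are homotopic in $Z_{r'}$. ∎

For the converse, the apartment of Proposition 4.8 supplies spheres that cannot be filled.

**Lemma 5.5.** *If $C$ is not $k$-tame, then there is $n$ with $1\le n\le k$ such that, for every $r$, some map $\mathbb S^{n-1}\to Z_0$ is not null-homotopic in $Z_r$.*

*Proof.* Let $J$ be minimal such that $C$ is not $J$-tame, chosen with $n=|J|\le k$. Take $\lambda$ as in Proposition 5.2, say with $\lambda\ge m$ on $C$. Put $m_r=m-r\sum_j\lambda_j$, so that $\lambda\ge m_r$ on $C_r$.

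Let $X_J=U_J\mathbb R^J$ be the product of buildings attached to the Chevalley groups with simple roots $J$, and let $\rho_J$ be its retraction. It is contractible of dimension $n$, and (B1)–(B5) apply to it. By (B2), the formula $p(ua)=u_Ja_J$ defines a map $p:X\to X_J$. This map is continuous on each closed cell, and so is continuous. It sends $Z_r$ into $\{\lambda\circ\rho_J\ge m_r\}$.

By Proposition 4.8, there is an apartment $E\cong\mathbb R^n$ of $X_J$ all of whose chambers at infinity lie in $U_J$. By (B4), $E$ is a finite union of sectors, each at finite Hausdorff distance from a sector $u\mathbb R^J_{\ge0}$. Consequently every coordinate of $\rho_J$ is bounded below on $E$, and the largest coordinate of $\rho_J(y)$ tends to infinity as $y\to\infty$ in $E$.

Translating $E$ by an element of the torus preserves these two properties. So we may assume that $E$ contains a point $y_0$, interior to an $n$-cell, with $\lambda(\rho_J(y_0))<m_r$. Choose $b$ with $\rho_J\ge b$ on $E$.

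By the minimality of $J$, for each $j\in J$ there is $a^j\in C$ whose coordinates in $J\setminus\{j\}$ are at most $b$. Let $\mathbb S$ be a sphere in $E$ centered at $y_0$, so large that the open sets
$$\{y\in\mathbb S:\rho_J(y)_j>(a^j)_j\},\qquad j\in J,$$
cover it. On the $j$th of these sets we have $(a^j)_J\le\rho_J(y)$. Let $(\psi_j)$ be a partition of unity subordinate to this cover, and put $a(y)=\sum_j\psi_j(y)a^j$. Then $a(y)\in C$ and $a(y)_J\le\rho_J(y)$.

For $y=u\rho_J(y)\in\mathbb S$ with $u\in U_J$, define $f(y)=ua(y)\in Z_0$. By (B1) and (B2), this does not depend on the choice of $u$. The map $f$ is continuous because $\mathbb S$ is covered by finitely many closed cells, on each of which $u$ can be held fixed. For the same reasons,
$$(y,\theta)\mapsto u\big((1-\theta)\rho_J(y)+\theta\,a(y)_J\big),\qquad 0\le\theta\le1,$$
is a homotopy from the inclusion of $\mathbb S$ to $p\circ f$. It takes values in $\{\lambda\circ\rho_J\ge m\}$, and so avoids $y_0$.

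If $f$ were null-homotopic in $Z_r$, then $\mathbb S$ would be null-homotopic in $X_J\setminus\{y_0\}$. However, the ball in $E$ bounded by $\mathbb S$ generates $H_n(X_J,X_J\setminus\{y_0\})\cong\mathbb Z$. Since $H_n(X_J)=0$, this group injects into $\widetilde H_{n-1}(X_J\setminus\{y_0\})$. Thus the class of $\mathbb S$ is nonzero there, a contradiction. ∎

**Theorem 5.6.** *For a nonempty convex set $C\subseteq A$, the following are equivalent.*

(a) *The family $(\rho^{-1}(C_r))_{r\ge0}$ is essentially $(k-1)$-connected.*

(b) *The set $C$ is $k$-tame.*

(c) *No nonzero linear form with nonnegative coefficients, at most $k$ of them nonzero, is bounded below on $C$.*

*Proof.* Proposition 5.2 shows that (b) and (c) are equivalent. Theorem 4.9 and Lemma 5.4 show that (b) implies (a). Lemma 5.5 gives the converse. ∎

## 6. The Σ-Invariants of Borel Groups

Let $K$ be a global field and let $S$ be a finite set of places containing the archimedean ones. We assume that the set $S_f$ of non-archimedean places in $S$ is nonempty. Let $\mathcal B=\mathcal T\mathcal U$ be a Borel subgroup scheme of a Chevalley group scheme with simple roots $\Pi$, and put $\Gamma=\mathcal B(\mathcal O_S)$.

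We apply the previous sections to the completions $K_v$ with $v\in S_f$, so that $D=\Pi\times S_f$. The map $\nu$ extends to a homomorphism $\Gamma\to A$ that is trivial on $\mathcal U(\mathcal O_S)$. Its coordinates are the characters
$$\chi_{\alpha,v}(tu)=v(\alpha(t)),$$
and $\rho(\gamma x)=\rho(x)+\nu(\gamma)$ for $\gamma\in\Gamma$.

For a number field, $\Gamma$ is of type $F_\infty$. For a function field, it is of type $F_k$ exactly when $k<|S|$, by [11]. In particular, the group $\mathcal O_S^\times$ is infinite in every case we consider.

**Proposition 6.1.** *If $\mathcal O_S^\times$ is infinite, then every character of $\Gamma$ vanishes on $\mathcal U(\mathcal O_S)$.*

*Proof.* Let $\varepsilon$ be a unit of infinite order and let $\beta$ be a positive root. The commutator of $\beta^\vee(\varepsilon)$ and $\xi_\beta(z)$ is $\xi_\beta((\varepsilon^2-1)z)$. The ideal $(\varepsilon^2-1)\mathcal O_S$ has finite index in $\mathcal O_S$, so every character vanishes on $\xi_\beta(\mathcal O_S)$. These subgroups generate $\mathcal U(\mathcal O_S)$. ∎

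We can now prove the main result. A character will correspond to a half-space in the number field case, and to half of a linear subspace in the function field case.

**Theorem 6.2.** *Let $k\ge1$, and assume $k<|S|$ if $K$ is a function field. A character $\chi$ of $\mathcal B(\mathcal O_S)$ lies outside $\Sigma^k(\mathcal B(\mathcal O_S))$ if and only if*
$$\chi=\sum_{\alpha\in\Pi,\ v\in S_f}\lambda_{\alpha,v}\,\chi_{\alpha,v}$$
*with all $\lambda_{\alpha,v}\ge0$ and at most $k$ of them nonzero.*

*Proof.* First suppose that $K$ is a number field. The abelian group $\mathcal T(\mathcal O_S)$ is finitely generated, and its image under $\nu$ is a lattice in $A$. This image is free, so $\mathcal T(\mathcal O_S)$ splits as the product of the kernel and the image. Hence there is a homomorphism $\mu:\Gamma\to\mathbb Z^l$, trivial on $\mathcal U(\mathcal O_S)$, such that $(\nu,\mu)$ maps $\mathcal T(\mathcal O_S)$ onto $\nu(\Gamma)\times\mathbb Z^l$ with finite kernel. By Proposition 6.1,
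$$\chi=h\circ\nu+h'\circ\mu$$
for unique linear forms $h$ on $A$ and $h'$ on $\mathbb R^l$.

Let $\Gamma$ act on the contractible complex $X\times\mathbb R^l$, translating the second factor by $\mu$. Since $\mathcal O_S$ is dense in $\prod_{v\in S_f}K_v$, the group $\mathcal U(\mathcal O_S)$ is dense in $U$. Therefore $X=\mathcal U(\mathcal O_S)A$, and the action is cocompact.

A cell stabilizer lies in the kernel of $(\nu,\mu)$. So it is commensurable with the intersection of $\mathcal U(\mathcal O_S)$ and a compact open subgroup of $U$, and hence with $\mathcal U(\mathcal O_K)$. That group is finitely generated and nilpotent, so the stabilizers are of type $F_\infty$. We may thus apply Theorem 2.2(a) to the height function $(x,z)\mapsto h(\rho(x))+h'(z)$.

If $h'\ne0$, each superlevel set is homeomorphic to the product of $X$ and a half-space, so $\chi\in\Sigma^k(\Gamma)$. In this case $\chi$ is not a combination of the $\chi_{\alpha,v}$, in agreement with the theorem.

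If $h'=0$, the superlevel sets are the sets $\rho^{-1}(C_r)\times\mathbb R^l$, where $C=\{h\ge0\}$. The nonzero linear forms bounded below on $C$ are the positive multiples of $h$. Theorem 5.6 gives the result.

Now suppose that $K$ is a function field, so that $S_f=S$. Here $\Gamma$ is discrete in $G$ and acts properly on $X$. By the unit theorem, $\nu$ maps $\mathcal T(\mathcal O_S)$ with finite kernel onto a lattice in
$$H=\Big\{a\in A:\sum_{v\in S}\deg(v)\,a_{\alpha,v}=0\text{ for all }\alpha\in\Pi\Big\}.$$
By Proposition 6.1, $\chi=h\circ\nu$ for a nonzero linear form $h$ on $H$. Put $C=\{a\in H:h(a)\ge0\}$, and let $o$ be the origin of $A$.

We claim that $Z_0=\rho^{-1}(C)$ lies at bounded distance from its subset $\Gamma_\chi o$. Since $\mathcal O_S$ is cocompact in $\prod_{v\in S}K_v$ and $\mathcal U$ is an iterated extension of additive groups, we have $U=\mathcal U(\mathcal O_S)Q$ with $Q$ compact. Also $H=\nu(\Gamma)+Q'$ with $Q'$ compact. Given $y=ua$ with $a\in C$, write
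$$a=\nu(t)+b,\qquad t^{-1}ut=u'q,$$
where $t\in\mathcal T(\mathcal O_S)$, $b\in Q'$, $u'\in\mathcal U(\mathcal O_S)$ and $q\in Q$. Then $y=tu'qb$ lies at bounded distance from $tu'o$, and $\chi(tu')\ge-\max_{Q'}h$. Multiplying $tu'$ on the right by a fixed element with large $\chi$-value proves the claim.

The retraction $\rho$ is $1$-Lipschitz and is isometric on each $uA$. So the sets $Z_r$ and the metric neighborhoods of $\Gamma_\chi o$ are mutually cofinal. Each open metric neighborhood is a union of convex balls centered at the points $\gamma o$. By the nerve theorem it is homotopy equivalent to the nerve of these balls, compatibly with inclusions. Because the action is proper, these nerves and the complexes $V_F$ of Theorem 2.2(b) are mutually cofinal. Hence $\chi\in\Sigma^k(\Gamma)$ if and only if $(Z_r)$ is essentially $(k-1)$-connected.

A linear form $\lambda$ on $A$ is bounded below on $C$ exactly when $\lambda|_H=sh$ for some $s\ge0$. If $s=0$, then $\lambda_{\alpha,v}=c_\alpha\deg(v)$ for some constants $c_\alpha$. A nonzero form of this kind has at least $|S|>k$ nonzero coefficients. So condition (c) of Theorem 5.6 fails exactly when $\chi$ is a positive multiple of $\lambda\circ\nu$, for some $\lambda$ with nonnegative coefficients of which at most $k$ are nonzero. ∎

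Taking $K=\mathbb Q$ proves Witzel's conjecture. Theorem 2.2(c) gives the following consequence.

**Corollary 6.3.** *Let $k$ be as in Theorem 6.2 and let $\mathcal U(\mathcal O_S)\le\Gamma'\le\mathcal B(\mathcal O_S)$. Then $\Gamma'$ is of type $F_k$ if and only if no nonzero nonnegative combination of at most $k$ of the $\chi_{\alpha,v}$ vanishes on $\Gamma'$.*

**Example 6.4.** Let $N$ have $m\geq1$ distinct prime factors and let $n\geq2$. Consider the group of upper triangular matrices $(g_{ij})$ in $\mathrm{SL}_n(\mathbb Z[1/N])$ satisfying
$$\sum_{p\mid N}v_p(g_{11})=\sum_{p\mid N}v_p(g_{nn}).$$
It is the kernel of the sum of all $m(n-1)$ characters $\chi_{\alpha,p}$, and these are linearly independent. So it is of type $F_{m(n-1)-1}$ but not of type $F_{m(n-1)}$. In [17] the first assertion requires $p\ge2^{n-2}$ for all $p\mid N$.

## 7. Open Questions

The proof of Theorem 4.9 uses the torus to obtain one constant for all roots. It would be interesting to know whether every thick, locally finite Euclidean building admits a bounded RFCS, including the exotic ones that have few automorphisms. One may also ask for the least possible constant $c$. Theorem 3.2(b) shows that it cannot always be $0$, and we do not know how it grows with the rank when the residue field is fixed. Finally, Theorem 5.6 concerns essential connectivity only. It leaves open for which $k$-tame sets $C$ the space $\rho^{-1}(C)$ is itself $(k-1)$-connected.
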